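# Tight Kernels for the Edge-Disjoint Paths Problem on Split Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Edge-Disjoint Paths (EDP), we must decide whether $k$ given pairs of vertices of an undirected graph can be joined by paths that share no edge. Chaudhary, Gahlawat, Włodarczyk and Zehavi [IPEC 2023] gave a kernel with $O(k^{2.75})$ vertices for EDP on split graphs. We improve this bound and determine the optimal exponents. First, we give a kernel with $O(k^{3/2})$ vertices that only deletes non-terminal vertices, and a variant with $O(k^{3/2})$ edges. Second, we show that $k^{3/4+o(1)}$ vertices suffice if the number of terminal pairs may grow. Finally, we prove that, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no compression to $O(k^{3/2-\varepsilon})$ bits, no kernel with $O(k^{3/2-\varepsilon})$ vertices and $O(k)$ pairs, and no kernel with $O(k^{3/4-\varepsilon})$ vertices.

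## 1 Introduction

Edge-Disjoint Paths (EDP) is one of the basic problems of network routing. An instance consists of an undirected graph $G$ and a multiset $\mathcal X$ of $k$ terminal pairs, and we seek pairwise edge-disjoint paths, one joining each pair. The problem is NP-complete [6] and fixed-parameter tractable in $k$ [14]. It has no polynomial kernel on general graphs unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [18].

Split graphs form a natural class on which the problem is hard but preprocessing is effective. Heggernes et al. [9] proved NP-completeness on this class and gave a kernel with $O(k^3)$ vertices. Chaudhary et al. [4] lowered the bound to $O(k^{2.75})$, which is the best bound we know of. They also obtained $7k+1$ vertices on threshold graphs, and $4k$ vertices for the vertex-disjoint problem on split graphs. In this paper, we determine how far the bound for EDP on split graphs can be lowered.

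| Measure | Upper bound | Impossible unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ |
|---|---|---|
| Vertices, with $O(k)$ output pairs | $O(k^{3/2})$ [Theorem 1] | $O(k^{3/2-\varepsilon})$ [Theorem 4] |
| Vertices, with any number of output pairs | $k^{3/4+o(1)}$ [Theorem 2] | $O(k^{3/4-\varepsilon})$ [Theorem 4] |
| Bits | $O(k^{3/2}\log k)$ [Theorem 1] | $O(k^{3/2-\varepsilon})$ [Theorem 3] |

*Table 1. Kernelization of EDP on split graphs. Here $\varepsilon>0$ is arbitrary.*

### 1.1 Our Contribution

Table 1 lists our results. The first is a kernel of the same kind as those in [4, 9].

**Theorem 1.** *EDP on split graphs admits a kernel with $O(k^{3/2})$ vertices whose output is an induced subgraph of the input with the same terminal pairs. It also admits a kernel with $O(k^{3/2})$ vertices and edges and $O(k)$ terminal pairs.*

The general definition of a kernel allows the parameter to grow. With this freedom, the number of vertices can be made sublinear.

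**Theorem 2.** *EDP on split graphs admits a kernel with $k^{3/4+o(1)}$ vertices.*

We then turn to lower bounds. The first concerns the total size.

**Theorem 3.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, EDP on split graphs has no compression to $O(k^{3/2-\varepsilon})$ bits for any $\varepsilon>0$.*

This alone does not exclude a kernel with $O(k)$ vertices and $O(k)$ pairs, since such a kernel could have many edges. We exclude it by showing that its output could be compressed further.

**Theorem 4.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, EDP on split graphs has*

1. *no kernel with $O(k^\alpha)$ vertices for $\alpha<3/4$, and*
2. *no kernel with $O(k^\alpha)$ vertices and $O(k^\beta)$ terminal pairs for $1\le\beta<3/2$ and $2\alpha+3\beta<6$.*

Taking $\beta=1$ shows that the exponent in Theorem 1 is optimal among kernels that increase the parameter by at most a constant factor.

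### 1.2 Brief Survey of Related Works

The kernel in [4] bounds the lengths of paths in a minimum solution and reroutes paths through unused clique edges. We also reroute through the clique, but a minimum cut tells us where this is possible. We combine this with a routing theorem of Győri, Mezei and Mészáros [8] and a variant of the sparse certificates of Nagamochi and Ibaraki [13].

Theorem 2 encodes a formula in a graph whose order is roughly the square root of the formula's size. Kowalik and Socała [11] gave a reduction of this type for List Edge Coloring. Ours uses the Ruzsa–Szemerédi construction [1, 15], Beneš routing [2], and the idea of saturating an acyclic network with an extra commodity [6, 17].

Theorem 3 follows the composition framework of [3, 5]. One of its gadgets uses the correspondence between edge colorings and disjoint paths of length two, as in [7]. Theorem 4 uses the standard decomposition into expanders along sparse cuts [10].

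### 1.3 Organization of the Paper

Section 2 fixes notation and basic tools. Section 3 contains the kernels, and Section 4 the lower bounds. Section 5 closes with an open question.

## 2 Preliminaries

### 2.1 Graph Notations

We write $[n]=\{1,\dots,n\}$. A graph is *split* if its vertices can be partitioned into a clique $C$ and an independent set $I$. Such a partition can be found in polynomial time. For $U\subseteq V(G)$, let $\delta_G(U)$ be the set of edges with exactly one end in $U$. The multigraph $G/U$ arises by identifying the vertices of $U$, deleting loops and keeping parallel edges. For a function $w$ on vertices, $w(U)=\sum_{v\in U}w(v)$.

### 2.2 Problem Statement

An instance of EDP is written $(G,\mathcal X,k)$, with $k\ge1$. To *link* a multiset of pairs is to join them by edge-disjoint paths, and paths linking $\mathcal X$ form a *solution*. It suffices to find pairwise edge-disjoint walks. Let $\tau(v)$ be the number of occurrences of $v$ in $\mathcal X$.

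Inputs and outputs of kernels are simple graphs with pairs of distinct vertices. In intermediate steps, we allow parallel edges and trivial pairs $(v,v)$, which are dropped at the end. Identifying vertices turns a Yes-instance into a Yes-instance.

Call $U\subseteq V(G)$ *tight* if $|\delta_G(U)|$ equals the number of pairs with exactly one member in $U$. Counting edges gives the following.

**Observation 5.** *If $U$ is tight, then in every solution, each path with exactly one end in $U$ uses exactly one edge of $\delta_G(U)$, and no other path uses any.*

The next lemma appears in the hardness proofs of [4, 9].

**Lemma 6.** *Adding a new edge $uv$ together with a new pair $(u,v)$ does not change the answer.*

*Proof.* The new pair can be joined by the new edge. Conversely, if another path uses that edge, let it use the path of the new pair instead. ∎

To *complete* a vertex set is to apply Lemma 6 to all its non-adjacent pairs. Completing a vertex cover $Z$ of a simple graph yields a split graph and adds at most $|Z|^2$ pairs.

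**Proposition 7** ([8]). *In $K_n$, every multiset of pairs in which each vertex occurs at most $2\lfloor n/6\rfloor-4$ times can be linked. In particular, this holds if each vertex occurs at most $\Delta$ times, where $\Delta\ge1$ and $n\ge20\Delta$.*

### 2.3 Parameterized Complexity

A *compression* is a polynomial-time reduction to some fixed language with output size bounded in terms of $k$. It is a *kernel* if the output is an instance of the same problem, here EDP on split graphs. A reduction rule is *safe* if it preserves the answer.

**Proposition 8** ([5]; see also [3]). *Let $L$ be a language and $\eta>0$. Suppose that a polynomial-time algorithm maps any $t$ instances of 3-SAT, each of size at most $s$, to a string of length $t^{1-\eta}s^{O(1)}$ that belongs to $L$ if and only if some instance is satisfiable. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

## 3 Kernelization Results on EDP

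### 3.1 An $O(k^{3/2})$ Vertex Kernel for Split Graphs

**Overview.** A clique much larger than $\sqrt k$ can link any terminals that are spread evenly over it. A maximum flow finds a region $B$ from which all paths can be brought to the clique evenly. This region behaves like a single vertex and contains all but $O(\sqrt k)$ clique vertices. Thus $G/B$ has a vertex cover of size $O(\sqrt k)$, and we show that $O(k)$ edges per cover vertex suffice.

We describe the role of the clique abstractly, since we need it again in Section 4.2.

**Definition 9** (Hub). A *hub* is a subgraph $R$ of $G$ with positive integer vertex weights $w$ such that $w(V(R))>2k$ and, for every $A\subseteq V(R)$ with $w(A)\le2k$:

- **(H1)** each $v\in V(R)\setminus A$ is joined to $A$ by at most $w(v)$ edges of $R$;
- **(H2)** any at most $k$ pairs in $V(R)\setminus A$, in which each $v$ occurs at most $2w(v)$ times, can be linked in $R-A$.

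**Lemma 10.** *Given a hub $(R,w)$, let $G_0=G-E(R)$. In polynomial time, we can find $B\subseteq V(G)$ and a family $\mathcal Q$ of at most $2k$ paths in $G_0$ such that, with $A=V(R)\setminus B$:*

1. *$w(A)\le 2k$ and $|\delta_{G_0}(B)|\le2k$;*
2. *the vertices of $R$ that are internal to paths of $\mathcal Q$ have total weight at most $2k$;*
3. *every solution in $G/B$ yields a solution in $G$ whose additional edges lie in $\mathcal Q$ or in $R-A$.*

*In particular, identifying any vertices of $B$ is safe.*

*Proof.* Put $w(v)=0$ outside $R$, and give the edges of $G_0$ capacity one. Add a source with an arc of capacity $\tau(v)$ to each $v$, and a sink with an arc of capacity $w(v)$ from each $v$. Let $B$ consist of the vertices of $G$ on the sink side of a minimum cut. The capacity of this cut is
$$\tau(B)+|\delta_{G_0}(B)|+w(A)\le 2k,$$
which proves (1).

Decompose an integral maximum flow into paths. Each crosses the cut once, and together they saturate it. Keep the paths that reach the sink from $B$, and discard their parts before the cut. We obtain a family $\mathcal Q$ of edge-disjoint paths: one starts at each terminal occurrence in $B$, and one starts with each edge of $\delta_{G_0}(B)$. Apart from these first edges, they lie in $G_0[B]$, and at most $w(v)$ of them end at $v$.

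While some path has an internal vertex $v$ at which fewer than $w(v)$ paths end, cut it short at $v$. This preserves the above properties and decreases the total length. When it stops, (2) holds.

Now take a solution in $G/B$. Each path visiting the contracted vertex has two loose ends there, each being a terminal occurrence in $B$ or an edge of $\delta_G(B)$. Extend the terminal occurrences and the edges of $G_0$ along their paths in $\mathcal Q$. The other loose ends are edges of $R$ from $A$ to $B$. By (H1), each vertex $v$ of $R-A$ now carries at most $2w(v)$ loose ends. By (H2), we can join the matching ends in $R-A$, none of whose edges has been used. This proves (3). ∎

**Corollary 11.** *If $u$ and $v$ are joined by $2k+1$ edge-disjoint paths, then identifying them is safe.*

*Proof.* The single vertex $u$ with weight $2k+1$ is a hub. By Lemma 10(1), $u\in B$ and $|\delta_G(B)|\le2k$. Hence $v\in B$. ∎

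**Lemma 12.** *Given an instance on a multigraph $G$ and a nonempty vertex cover $Z$ of $G$, we can find in polynomial time a spanning subgraph with $O(k|Z|)$ edges and the same answer.*

*Proof.* A *connector* is an edge within $Z$, or a path of length two with ends in $Z$ and middle vertex outside $Z$. Perform $2k+1$ rounds. In each round, as long as possible, select a connector with no previously selected edge whose ends are not yet connected by the connectors of that round. A round selects fewer than $|Z|$ connectors, so the set $F$ of all selected edges has size $O(k|Z|)$.

For $u,v\in Z$, write $u\sim v$ if $u=v$ or $F$ contains $2k+1$ edge-disjoint $(u,v)$-paths. By Menger's theorem, this is an equivalence relation. The ends of a connector avoiding $F$ were connected in every round, so they are equivalent.

For $v\notin Z$, let $d_F(v)$ count the edges of $F$ at $v$. Form $G'$ from $F$ by adding, at each such $v$, another $d_F(v)+\tau(v)$ edges, or all remaining edges if there are fewer. Then $|E(G')|\le2|F|+2k$.

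Suppose that $G$ has a solution. Contract each class of $\sim$, and take a solution in the resulting multigraph. The edges within $Z$ that are not in $F$ have disappeared. At each $v\notin Z$, the edges not in $F$ have become parallel. A path using one of them either ends at $v$ or also uses an edge of $F$ at $v$. So at most $d_F(v)+\tau(v)$ of them are used, and we may assume that these belong to $G'$. Thus $G'$ with the classes contracted has a solution. As $F\subseteq E(G')$, repeated use of Corollary 11 shows that $G'$ has one. The converse is immediate. ∎

Let $G$ be split with partition $(C,I)$, and put $\rho=\lceil\sqrt{2k}\,\rceil$.

**Reduction Rule 1** (RR1). If $|C|\ge41\rho$, apply Lemma 10 to $R=G[C]$ with all weights $\rho$, and contract $B$ to a vertex $b$.

**Lemma 13.** *RR1 is safe. After at most one application, we have a multigraph $G_1$ with a vertex cover $Z$ of size at most $41\rho$.*

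*Proof.* If $|C|<41\rho$, take $G_1=G$ and $Z=C$. Otherwise, every set of weight at most $2k$ has at most $\rho$ vertices. This gives (H1), and Proposition 7 with $\Delta=2\rho$ gives (H2). So Lemma 10 applies, and $Z=(C\setminus B)\cup\{b\}$ is a vertex cover of $G_1=G/B$ of size at most $\rho+1$. ∎

*Proof of Theorem 1.* Apply Lemma 12 to $G_1$ and $Z$, obtaining $G_2$ with $O(k^{3/2})$ edges.

For the first kernel, mark in $G$ all terminals and both ends of each edge of $G_2$. If RR1 was applied, also mark all vertices of $\mathcal Q$ and $40\rho$ vertices of $C\cap B$. The paths of $\mathcal Q$ alternate between $C$ and $I$, and each has at most $\rho$ internal vertices in $C$ by Lemma 10(2). So $O(k^{3/2})$ vertices are marked. Output the subgraph that they induce.

If $G$ has a solution, so does $G_2$. If RR1 was applied, lift this solution as in Lemma 10. The last step of the lifting links marked vertices of $C\cap B$, and by Proposition 7 it can be carried out within the marked part of $C\cap B$. Hence the output has a solution. The converse holds because the output is a subgraph.

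For the second kernel, delete the isolated non-terminals of $G_2$. Parallel edges occur only at $b$, if it exists, and we remove them as follows.

1. By Lemma 10(1), at most $2k$ edges join $b$ to vertices outside $Z$. Move into $Z$ the at most $\rho$ vertices that have more than $\rho$ such edges.
2. Add new vertices $b_1,\dots,b_\rho$ to $Z$, each joined to $b$ by $2k+1$ parallel edges. For each vertex outside $Z$, redirect its edges at $b$ to distinct vertices $b_i$. This is safe by Corollary 11.
3. Subdivide all edges within $Z$.

The graph is now simple, has $O(k^{3/2})$ edges, and has the vertex cover $Z$ of size $O(\sqrt k)$. Completing $Z$ finishes the proof. ∎

**Remark 14.** For kernels that only delete vertices and edges, the bound $O(k^{3/2})$ is optimal unconditionally. Take a clique $v_1,\dots,v_c$ with $c=\lfloor\sqrt k\rfloor$, add $k$ common neighbors of degree two for each $v_i,v_{i+1}$, and take $k$ pairs $(v_1,v_c)$. This is a Yes-instance. Every cut contains at most $k/4$ clique edges, so every solution uses at least $3k/4$ vertices from each of the $c-1$ groups.

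### 3.2 A Sublinear Vertex Kernel for Split Graphs

**Overview.** We express the second kernel of Theorem 1 as a formula, and the formula as a triangle packing problem. We then identify vertices until the graph is dense, without merging edges or creating triangles. Finally, we return to EDP.

Let $H$ be a tripartite graph with parts $V_1,V_2,V_3$. Its *base edges* are those between $V_1$ and $V_2$. A *cover* is a set of edge-disjoint triangles containing all base edges.

**Lemma 15.** *Given a 3-SAT instance of size $M$, we can construct in polynomial time a tripartite graph on $M^{1/2+o(1)}$ vertices that has a cover if and only if the instance is satisfiable.*

*Proof.* Replace the occurrences of each variable by copies tied together by a cycle of implications. After increasing $M$ by a constant factor, there are at most $M$ variables and $M$ clauses, each clause has at most three literals, and each literal occurs at most twice.

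**Addresses.** Behrend [1] constructs sets $S\subseteq[q]$ of size $q^{1-o(1)}$ with no nontrivial three-term arithmetic progression, and the construction takes time polynomial in $q$. Let $\Omega=[q]\times S$, and define
$$\pi_1(x,s)=x,\qquad \pi_2(x,s)=x+s,\qquad \pi_3(x,s)=x+2s.$$
Any two of these values determine $(x,s)$. Moreover, for $p,p',p''\in\Omega$,
$$\pi_1(p)=\pi_1(p'),\quad \pi_2(p')=\pi_2(p''),\quad \pi_3(p'')=\pi_3(p)\quad\Longrightarrow\quad p=p'=p''. \tag{$*$}$$
Indeed, the second entries then satisfy $s'+s''=2s$, so they are equal.

Let $d=2+\lfloor(\log M)^{1/3}\rfloor$, and choose the least $q$ with $|\Omega|^d\ge M$. Then $(3q)^d=M^{1/2+o(1)}$ and $|\Omega|=M^{o(1)}$. Give the variables distinct *addresses* in $\Omega^d$, and do the same for the clauses.

Put $D=2d-1$ and $(\kappa_1,\dots,\kappa_D)=(1,2,\dots,d,\dots,2,1)$. Every permutation $\sigma$ of $\Omega^d$ is a product of $D$ permutations, the $j$-th changing only coordinate $\kappa_j$ [2]. To compute them, form the bipartite multigraph that joins, for each $a\in\Omega^d$, the last $d-1$ coordinates of $a$ to those of $\sigma(a)$. It is $|\Omega|$-regular, so its edges can be properly colored by $\Omega$. Change the first coordinate to the color, recurse within each color, and then correct the first coordinate.

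Divide the occurrences of literals into twelve classes, so that no two in a class share a variable or a clause. Each class defines a partial injection from variable addresses to clause addresses. Extend it to a permutation and factor it. Every occurrence $o$ thus receives addresses $a_0(o),\dots,a_D(o)$, leading from its variable to its clause, where $a_{j-1}(o)$ and $a_j(o)$ agree outside coordinate $\kappa_j$. For each $j$, at most twelve occurrences share a value of $a_j$.

**The graph $H$.** We use the following gadgets.

- For each variable, take a 4-cycle of base edges and a *center* in $V_3$ adjacent to its four vertices. Assign the positive occurrences to distinct edges of one opposite pair, and the negative occurrences to distinct edges of the other. Give each unassigned edge a private common neighbor in $V_3$.
- For each clause, take one base edge.
- For each occurrence, take a path $u_0u_1\dots u_{2D+1}$ of base edges. Here $u_0u_1$ is its assigned edge, $u_{2D}u_{2D+1}$ is the edge of its clause, and the other vertices are new. For $i\in[2D]$, add $z_i\in V_3$ adjacent to $u_{i-1},u_i,u_{i+1}$.

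In a cover, each $z_i$ serves at most one base edge. A clause edge uses $z_{2D}$ for one of its occurrences. Going backwards along that path, $u_iu_{i+1}$ must use $z_i$ for all $i\ge1$, so $u_0u_1$ uses the center. Adjacent edges of the 4-cycle cannot both use the center. Hence the chosen literals are consistent, and the formula is satisfiable.

Conversely, given a satisfying assignment, choose a true occurrence in each clause and cover its path as just described. On the other paths, cover $u_{i-1}u_i$ using $z_i$. Cover the unassigned edges using their private neighbors.

**Identifying vertices.** Give $u_i$ and $z_i$ the *level* $\lfloor i/2\rfloor$ and the address $a_{\lfloor i/2\rfloor}(o)$. Variable gadgets have level $0$ and clause edges have level $D$, each with its own address. Adjacent vertices either have the same level and address, or have levels $j-1,j$ and addresses agreeing outside $\kappa_j$. Only $O(1)$ vertices share a level and an address, and we distinguish them by serial numbers.

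The *label* of a vertex of $V_i$ with level $j$ and address $a$ consists of:

- $i$, $j$, and its serial number;
- the entries of $a$ in coordinates $\kappa_j$ and $\kappa_{j+1}$, where these are defined;
- the values of $\pi_i$ on all $d$ entries of $a$.

Obtain $H'$ by identifying vertices with equal labels. It has $O(D|\Omega|^2(3q)^d)=M^{1/2+o(1)}$ vertices.

Suppose that three edges of $H$ form a triangle in $H'$. The levels of their ends lie in $\{j-1,j\}$ for some $j\in[D]$, so all their labels record coordinate $\kappa_j$. In any other coordinate, the two ends of each edge agree, and $(*)$ shows that the three edges agree with one another. Hence ends with equal labels have equal addresses, and so they are the same vertex. The edges therefore form a triangle in $H$.

Similarly, two edges with the same image coincide, because two of the $\pi_i$ determine an element of $\Omega$. So the edges and the triangles of $H$ and $H'$ correspond bijectively, and $H'$ has a cover exactly when $H$ does. ∎

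**Lemma 16.** *Given a tripartite graph $H$ on $N$ vertices, we can construct in polynomial time an EDP instance on a complete graph with $O(N)$ vertices that has a solution if and only if $H$ has a cover.*

*Proof.* Let $d_i(v)$ count the neighbors of $v$ in $V_i$. We may assume that $d_3\ge d_2$ on $V_1$ and $d_3\ge d_1$ on $V_2$, as otherwise there is no cover. Replace each base edge by a terminal pair. Add vertices $s,t$ and the following parallel edges:

- $d_3(v)-d_2(v)$ edges $sv$ for $v\in V_1$;
- $d_3(v)-d_1(v)$ edges $vt$ for $v\in V_2$;
- for $v\in V_3$, either $d_2(v)-d_1(v)$ edges $sv$ or $d_1(v)-d_2(v)$ edges $vt$, whichever number is nonnegative.

Summing shows that $s$ and $t$ have the same degree $r$. Add $r$ pairs $(s,t)$.

A cover links the base pairs by paths of length two. Orient the remaining edges according to the order $s,V_1,V_3,V_2,t$. Every vertex other than $s,t$ has equal in-degree and out-degree, so these edges contain $r$ edge-disjoint $(s,t)$-paths.

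Conversely, the sets $\{s\}$, $\{t\}$, $\{s\}\cup V_1$ and $\{t\}\cup V_2$ are tight. In a solution, the path of a base pair therefore avoids $s$ and $t$, and has exactly one edge from $V_1$ to $V_3$ and one from $V_3$ to $V_2$. These paths give a cover.

To remove parallel edges, replace $s$ by a clique $s_1,\dots,s_{40N}$, and $t$ by vertices $t_1,\dots,t_N$. A vertex that had $\mu\le N$ edges to $s$ is joined to $s_1,\dots,s_\mu$, and likewise for $t$. Place at each new vertex as many terminals as it has neighbors in $V(H)$. In place of the pairs $(s,t)$, pair the terminals at the $s_i$ arbitrarily with those at the $t_i$.

Identifying the new vertices restores the previous instance, so a solution of the new instance gives one of the old. Conversely, the $r$ old $(s,t)$-paths use all edges at $s$ and $t$. Assign them to the new pairs according to their ends $t_i$, and correct their other ends within the clique, using Proposition 7 with $\Delta=2N$. Finally, complete the whole vertex set. ∎

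*Proof of Theorem 2.* By Theorem 1, we may assume that the instance has $O(k^{3/2}\log k)$ bits. Schnorr [16] showed that every language accepted by a nondeterministic multitape Turing machine in time $n\log^{O(1)}n$ has a polynomial-time reduction to 3-SAT with output size $n\log^{O(1)}n$. EDP is such a language: guess the paths as lists of edges, check consecutive edges and endpoints, and use merge sort to check that the listed edges are distinct and present in the graph. We obtain a formula of size $k^{3/2}\log^{O(1)}k$. Now apply Lemmas 15 and 16, noting that complete graphs are split. ∎

## 4 Kernelization Lower Bounds for EDP

### 4.1 A Lower Bound on the Size

**Overview.** We combine $2^h$ CNF formulas, each with $n$ variables and $m$ clauses, into an instance with $O(hnm)$ pairs and a vertex cover of size $O(2^hn)$. Large groups of paths run along parallel tracks past all the formulas. Where the tracks are full, no path can leave its track. A recursive construction makes room at exactly one formula, which is then tested. Taking $m$ close to $4^h$, we encode about $8^h$ clauses using about $4^h$ pairs, even after completing the vertex cover.

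#### 4.1.1 Tracks and Stations

**Definition 17** (Word). A *track* is a symbol $x$ with a positive integer *width* $c(x)$. A *station* $S$ consists of a set of tracks and a multigraph $\Gamma_S$ with a designated *port* for each of these tracks. If $\Gamma_S$ is a single vertex, we denote $S$ by listing its tracks in square brackets. A *word* $W$ is a sequence of stations.

The graph $G(W)$ contains disjoint copies of the multigraphs $\Gamma_S$. If $x$ belongs to the stations $S_1,\dots,S_j$, in this order, we add vertices $x^0,\dots,x^j$. For each $i\in[j]$, we add a *bundle* $(S_i,x)$ of $c(x)$ vertices called *gates*. Each gate is adjacent to $x^{i-1}$, to $x^i$, and to the port of $x$ in $S_i$. We call $x^-=x^0$ the *left end* and $x^+=x^j$ the *right end* of $x$.

Suppose that each terminal pair consists of a left end and a right end, and fix a solution. A gate is a non-terminal of degree three, so it lies on at most one path.

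A path *follows $x$ from $x^i$* if its final part visits $x^i,x^{i+1},\dots,x^+$, with only a gate between consecutive ones. The bundle $(S_i,x)$ is *held from the right* if $c(x)$ paths end at $x^+$ and all of them follow $x$ from $x^i$. These paths are its *holders*. Being held from the left is defined symmetrically. Note that the last bundle of $x$ is held from the right whenever $\tau(x^+)=c(x)$.

**Lemma 18.** *Suppose that $(S_i,x)$ is held from the right.*

1. *Its gates lie on its holders, one on each.*
2. *If all bundles of $S_i$ are held, from either side, and the holders of $(S_i,x)$ hold no other bundle of $S_i$, then they follow $x$ from $x^{i-1}$.*

*The symmetric statements hold from the left.*

*Proof.* Each holder enters $x^i$ from a gate. The gates of the next bundle of $x$, if there is one, are all visited by holders after $x^i$. So the $c(x)$ holders enter from the $c(x)$ gates of $(S_i,x)$, proving (1).

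In (2), a holder of $(S_i,x)$ visits only one gate of $S_i$, by (1). It therefore cannot visit $\Gamma_{S_i}$, which has no terminals and is attached only through these gates. So it reaches its gate from $x^{i-1}$. ∎

#### 4.1.2 Testing a Selected Formula

All formulas in this subsection use the same $n$ variables and have exactly $m$ clauses, each a nonempty set of literals. Introduce a track $\lambda$ of width $m$ for each of the $2n$ literals, and tracks $T,F$ of width $nm$. All further tracks have width $\Lambda=2nm$.

For a formula $\Phi$, the station $S_\Phi$ uses the literal tracks, $T$ and $F$. Its multigraph $\Gamma_\Phi$ has distinct ports $g_\lambda,g_T,g_F$ and is built as follows.

- Add vertices $o_1,\dots,o_{2n}$, each joined to $g_F$ by $m$ edges.
- For each clause $K$, add a vertex $v_K$ adjacent to $g_T$, to $o_1,\dots,o_{|K|-1}$, and to $g_\lambda$ for all $\lambda\in K$.
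- Add edges $g_\lambda g_F$ until each $g_\lambda$ has degree $m$.
- Add $(n-1)m$ edges $g_Fg_T$.

**Lemma 19.** *Given an assignment $\sigma$, take $m$ pairs $(g_\lambda,g_T)$ for each true literal and $m$ pairs $(g_\lambda,g_F)$ for each false literal. They can be linked in $\Gamma_\Phi$ if and only if $\sigma$ satisfies $\Phi$.*

*Proof.* Suppose that $\sigma$ satisfies $\Phi$. Start one path along each edge at each $g_\lambda$. At $v_K$, send one path from a true literal to $g_T$, and send the others through distinct vertices $o_i$ to $g_F$. Exactly $(n-1)m$ paths from true literals reach $g_F$, and they continue to $g_T$.

Conversely, the sets $\{g_\lambda\}$ and $\{g_T\}$ are tight. The $|K|$ edges from literal ports to $v_K$ are thus the first edges of $|K|$ paths, which must leave $v_K$ by its other $|K|$ edges. One of them uses $v_Kg_T$, and hence ends at $g_T$. So $K$ contains a true literal. ∎

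We now define words recursively. A word of level $0$ has the form
$$[p_0,T,F]\quad S_\Phi\quad[q_0,\text{all literal tracks}].$$
Level $\ell\ge1$ has four new tracks $p_\ell,q_\ell,r_{\ell,0},r_{\ell,1}$. When $\ell$ is clear, we write $p,q,r_0,r_1$ for them, and $p',q'$ for $p_{\ell-1},q_{\ell-1}$. From two words $W^0,W^1$ of level $\ell-1$, which use the same tracks, we form the word of level $\ell$
$$[p,r_0,r_1]\quad[r_0,p']\;W^0\;[q',r_0]\quad[r_1,p']\;W^1\;[q',r_1]\quad[q,r_0,r_1].$$
It contains $2^\ell$ formulas $\Phi_{\mathbf b}$, indexed by $\mathbf b=(b_1,\dots,b_\ell)\in\{0,1\}^\ell$, where $b_\ell$ selects $W^{b_\ell}$.

Next, we define a multiset of pairs $\mathcal X(\sigma,\mathbf b)$. At level $0$, it consists of:

- $nm$ copies of each of $(T^-,p_0^+)$ and $(F^-,p_0^+)$;
- $m$ copies of $(q_0^-,\lambda^+)$ for each literal $\lambda$;
- the *test pairs*: $m$ copies of $(\lambda^-,T^+)$ for each true literal, and $m$ copies of $(\lambda^-,F^+)$ for each false literal.

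At level $\ell$, put $b=b_\ell$. Keep the pairs of level $\ell-1$, now placed at the ends of the tracks in the longer word, and call them *inner*. Add $\Lambda$ copies of each of
$$(r_b^-,p^+),\qquad(q^-,r_b^+),\qquad(r_{1-b}^-,r_{1-b}^+),\qquad(p'^-,q'^+).$$
The last kind are the *bypass pairs*. By induction, $p_\ell^-$ and $q_\ell^+$ carry no terminals, and every other end of a track $x$ carries exactly $c(x)$.

**Lemma 20.** *For a word $W$ of level $\ell$, the pairs $\mathcal X(\sigma,\mathbf b)$ can be linked in $G(W)$ if and only if $\sigma$ satisfies $\Phi_{\mathbf b}$.*

*Proof.* We use induction on $\ell$.

**Level $0$.** If $\sigma$ satisfies $\Phi$, link the first kind of pairs through the first station and the second kind through the last station. Link the test pairs through $S_\Phi$ by Lemma 19.

Conversely, fix a solution. Every bundle of $S_\Phi$ is held by test paths, and the literal bundles of the last station are held by paths of the second kind. By Lemma 18(1), a test path from $\lambda^-$ visits only one gate of the track $\lambda$. So it proceeds from this gate to $g_\lambda$. It can leave $\Gamma_\Phi$ only through its own gate in $(S_\Phi,T)$ or $(S_\Phi,F)$, according to its destination. Lemma 19 now shows that $\sigma$ satisfies $\Phi$.

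**Level $\ell\ge1$.** We show that $\mathcal X(\sigma,\mathbf b)$ can be linked in $G(W)$ if and only if the pairs of level $\ell-1$ can be linked in $G(W^b)$. We treat $b=0$. The argument for $b=1$ is its mirror image, exchanging left with right, $p,p'$ with $q,q'$, and the indices $0$ and $1$.

Given a solution in $G(W^0)$, extend its paths along their last tracks to the right ends. None of these extensions uses $q'$. Link $(r_0^-,p^+)$ through the first station, $(q^-,r_0^+)$ through the last station, and $(r_1^-,r_1^+)$ along $r_1$. The bypass paths cross from $p'$ to $r_0$ at $[r_0,p']$, cross to $q'$ at $[q',r_0]$, and follow $q'$ to its end. No bundle is needed by two of these groups, so we obtain a solution.

Conversely, fix a solution in $G(W)$. In the last station, the bundles of $r_0$ and $r_1$ are held from the right, and that of $q$ is held from the left. The holders on $r_1$ are the $(r_1^-,r_1^+)$-paths, which hold neither of the other two bundles. By Lemma 18(2), the preceding bundle of $r_1$ is held from the right.

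Now go backwards through $[q',r_1]$, the stations of $W^1$, and $[r_1,p']$. They contain only $r_1$ and tracks of lower levels. Each such track $x$ has $c(x)$ paths ending at $x^+$, and these paths are different for different tracks. By repeated use of Lemma 18(2), all bundles of these stations are held from the right, and their holders stay on their tracks. We conclude the following.

- Each inner path follows its last track from the right end of that track in $G(W^0)$.
- The bundle of $q'$ in $[q',r_0]$ is held from the right by the bypass paths.

In addition, the bundle of $p'$ in $[r_0,p']$ is the first bundle of $p'$, so it is held from the left by the bypass paths.

Every inner path starts in $G(W^0)$. The neighbors of $G(W^0)$ in the rest of the graph are the gates of the two bundles just mentioned, and gates on the final parts of inner paths. So an inner path can leave $G(W^0)$ only along its own final part. Removing these parts gives a solution in $G(W^0)$. ∎

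#### 4.1.3 Choosing the Formula and the Assignment

It remains to let the solution choose $\sigma$ and $\mathbf b$.

**Definition 21** (Switch). Let $e_1,\dots,e_\nu$, with $\nu\ge2$, be distinct left ends of tracks of the same width $\mu$, carrying no terminals. Let $f_1,\dots,f_\nu$ be right ends. A *switch* adds a vertex $z$ and vertices $u_i,v_i$ for $i\in[\nu\mu]$, with neighborhoods
$$N(u_i)=\{e_i,e_{i+1},z\},\qquad N(v_i)=\{e_{i+1},z\}.$$
It also adds the *cycle pairs* $(u_i,v_i)$ and $(v_i,u_{i+1})$, and the *outgoing pairs* $(u_i,f_i)$. Indices of $e,f$ are taken modulo $\nu$, and those of $u,v$ modulo $\nu\mu$. Different switches use different left ends.

**Lemma 22.** *Let $U$ consist of $z$ and all $e_i,u_i,v_i$. In every solution, the outgoing paths either all start with $u_ie_i$ or all start with $u_ie_{i+1}$. Their next edge leaves $U$, they never return, and no other path uses $\delta(U)$. For either alternative, the cycle pairs can be linked by the remaining edges inside $U$.*

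*Proof.* The sets $U$, $\{u_i\}$ and $\{v_i\}$ are tight. Hence no $u_i$ or $v_i$ is an internal vertex of a path, and the cycle pairs are joined inside $U$ by paths of length two. An outgoing path cannot visit $z$. So it goes to $e_i$ or $e_{i+1}$ and then leaves $U$ permanently.

It follows that, at every $u_i$ and every $v_i$, exactly one of the two cycle paths uses $z$. The paths using $z$ therefore alternate around the cycle. If all $(u_i,v_i)$-paths use $z$, then the $(v_{i-1},u_i)$-path uses $e_i$, and the outgoing path from $u_i$ uses $e_{i+1}$. Otherwise, every $(u_i,v_i)$-path uses $e_{i+1}$, and the outgoing path uses $e_i$. Both routings are edge-disjoint. ∎

*Proof of Theorem 3.* Take $t$ instances of 3-SAT of size at most $s$. By repeating instances and clauses, assume that $t=8^h$ with $h\ge1$, and that each instance has exactly $s$ clauses over the same $s$ variables.

Divide the instances into $2^h$ groups of size $4^h$. Index the members of each group by the assignments of $2h$ new variables. To each clause of a member, add the $2h$ literals that its index makes false. The conjunction of a group is then satisfiable exactly when one of its original members is. It has $n=s+2h$ variables and $m=s4^h$ clauses.

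Let $W$ be the word of level $h$ built from these $2^h$ conjunctions. In $G(W)$, keep the pairs $(T^-,p_0^+)$, $(F^-,p_0^+)$, $(q_0^-,\lambda^+)$ and all bypass pairs. Replace the other pairs by the following switches.

- For each variable $y$, take $(e_1,e_2)=(y^-,\bar y^-)$ and $(f_1,f_2)=(T^+,F^+)$.
- For each level $\ell\in[h]$, take $(e_1,e_2,e_3)=(r_0^-,r_1^-,q^-)$ and $(f_1,f_2,f_3)=(p^+,r_1^+,r_0^+)$.

The two alternatives in Lemma 22 give exactly the pairs for the two values of $\sigma(y)$, respectively $b_\ell$. So the instance has a solution if and only if some $\mathcal X(\sigma,\mathbf b)$ can be linked in $G(W)$. By Lemma 20, this happens exactly when some input is satisfiable.

There are $O(hnm)$ pairs. Let $Z$ consist of all vertices except the gates, the clause vertices $v_K$, and the switch vertices $u_i,v_i$. It is a vertex cover of size $O(2^hn)$, and all parallel edges lie within it. Subdivide the edges within $Z$, and complete $Z$. We obtain a split graph with
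$$k=O(hnm+4^hn^2)=t^{2/3}(s+\log t)^{O(1)}.$$
A compression to $O(k^{3/2-\varepsilon})$ bits would now give a string of length $t^{1-\varepsilon/2}s^{O(1)}$, and Proposition 8 applies. ∎

### 4.2 A Lower Bound on the Number of Vertices

**Overview.** If an instance has few vertices and many edges, then its edges between $C$ and $I$ contain an expander with large degrees. Such an expander is a hub, so Lemma 10 allows us to identify two vertices.

The *volume* $\operatorname{vol}(U)$ of a vertex set is the sum of its degrees. The *conductance* of a cut is its size divided by the smaller of the volumes of its sides. We use the polynomial-time algorithm of Leighton and Rao [12], which finds a cut of conductance within a factor $O(\log n)$ of the minimum in a connected $n$-vertex graph.

**Lemma 23.** *There is a constant $\gamma$ with the following property. Let $H$ be a simple bipartite graph with sides $Z,Y$, where $|Z|\le c$ and $|Y|\le N$, and put $n=c+N+k$. If $H$ has*
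$$M\ge\gamma\big(c+N+\sqrt{kcN}\big)\log^4n$$
*edges, then we can find in polynomial time a hub $(R,w)$ in $H$ such that every set of weight at most $2k$ misses at least two vertices of $V(R)\cap Z$.*

*Proof.* Put $\theta(v)=M/(4c)$ on $Z$ and $\theta(v)=M/(4N)$ on $Y$. Let $\psi=1/(5\log_2(2M))$. Repeat the following operations while possible.

- Delete a vertex $v$ of degree less than $\theta(v)$.
- If the Leighton–Rao algorithm finds a cut of conductance at most $\psi$ in a component, delete the edges of that cut.

The first operation removes at most $M/2$ edges in total. For the second, charge at most $\psi$ to each edge end on the side of smaller volume. Each edge end is charged at most $\log_2(2M)$ times, so at most $2M/5$ edges are removed. Hence some component $R$ survives. Its degrees satisfy $d(v)\ge\theta(v)$, and all its cuts have conductance at least $\varphi$, for a known $\varphi=\Theta(1/\log^2n)$ with $\varphi\le1$. From now on, degrees and volumes refer to $R$.

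Let $D=O(\log^3n)$ be the least even integer with $(1+\varphi/2)^{D/2}>2M$. Put $w(v)=\lfloor\varphi\theta(v)/12\rfloor$, and denote its values on the two sides by $w_Z$ and $w_Y$. For large $\gamma$, both are positive and
$$w_Zw_Y\ge k(D+1)\ge2k.$$

A set of weight at most $w_Zw_Y$ has at most $w_Y$ vertices in $Z$ and at most $w_Z$ in $Y$. Since $R$ is simple, each vertex $v$ has at most $w(v)$ edges to such a set. This proves (H1). Moreover, a vertex of $R$ in $Y$ has at least $12w_Y$ neighbors, so such a set misses at least eleven vertices of $V(R)\cap Z$. In particular, $w(V(R))>2k$.

For (H2), fix $A$ and link the pairs one at a time. We maintain that each path has at most $D+1$ internal vertices, and that each $v$ is internal to at most $w(v)$ paths. Call $v$ *full* if equality holds. The full vertices have total weight at most $k(D+1)$. Thus, at any $v\notin A$, at most $4w(v)$ edges are used, at most $w(v)$ lead to $A$, and at most $w(v)$ lead to full vertices. In total, these are at most $6w(v)\le\varphi d(v)/2$ edges.

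Obtain $R'$ from $R$ by deleting $A$, the full vertices and the used edges. If $U\subseteq V(R')$ has at most half the volume of $R$, then at least $\varphi\operatorname{vol}(U)/2$ edges of $R'$ leave $U$. The volume of a ball in $R'$ therefore grows by a factor of at least $1+\varphi/2$ per step until it exceeds half the total. So any two balls of radius $D/2$ meet, and $R'$ has diameter at most $D$.

Both members of the next pair have an unused edge to a vertex of $R'$. We can thus join them by a path of unused edges with at most $D+1$ internal vertices, all in $R'$. This maintains the invariants and proves (H2). ∎

**Lemma 24.** *An EDP instance on a split graph with $N$ vertices and $k$ pairs can be reduced in polynomial time to an equivalent multigraph instance of*
$$O\big((N+k+k^{3/4}N^{1/2})\log^5(N+k)\big)\ \text{bits}.$$

*Proof.* By Lemma 13, we may pass to a multigraph with at most $N$ vertices and a vertex cover $Z$ of size at most $c=41\rho=O(\sqrt k)$. Let $H$ be the simple bipartite graph formed by the adjacent pairs between $Z$ and the other vertices.

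While $H$ satisfies the hypothesis of Lemma 23, find a hub and apply Lemma 10 to the whole multigraph. The set $B$ contains two vertices of $Z$. Identify them and update $H$. This is safe and decreases $|Z|$.

At the end, $H$ has $O((c+N+\sqrt{kcN})\log^4(N+k))$ edges, and $Z$ contains $O(k)$ pairs of vertices. List all adjacent pairs with their multiplicities, which are at most $N^2$, and list the terminal pairs. ∎

*Proof of Theorem 4.* A simple graph on $N$ vertices cannot link more than $N^2$ pairs of distinct vertices. So an instance on $N$ vertices is either a trivial No-instance or has $O(N^2\log N)$ bits. A kernel as in (1) would thus contradict Theorem 3.

For (2), apply Lemma 24 to the output of the kernel. Up to polylogarithmic factors, the result has
$$k^\alpha+k^\beta+k^{3\beta/4+\alpha/2}$$
bits. By assumption, all three exponents are less than $3/2$, again contradicting Theorem 3. ∎

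## 5 Conclusion

Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, we have determined three kernelization exponents for EDP on split graphs. The exponent is $3/2$ for the total size, $3/2$ for the number of vertices when the output has $O(k)$ pairs, and $3/4$ for the number of vertices without this restriction.

The trade-off in Theorem 4(2) is attained at its two ends: at $\beta=1$ by Theorem 1, and, up to $k^{o(1)}$ factors, at $\beta=3/2$ by Theorem 2. We do not know whether it is attained in between. For example, it shows that a linear vertex kernel cannot have $O(k^{4/3-\varepsilon})$ pairs.

**Question 25.** Does EDP on split graphs admit a kernel with $O(k)$ vertices and $k^{4/3+o(1)}$ terminal pairs?
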